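\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\king}{\mathsf{KING}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\src}{\mathsf{SRC}}
\newcommand{\cis}{\mathsf{CIS}}
\newcommand{\DISJ}{\mathsf{DISJ}}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Dcc}{\mathsf{D}^{\mathsf{cc}}}
\newcommand{\Rcc}{\mathsf{R}^{\mathsf{cc}}}
\newcommand{\Qcc}{\mathsf{Q}^{\mathsf{cc}}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\title{On finding a king in a tournament with two bits per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
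\maketitle

\begin{abstract}
A king of a tournament is a vertex that reaches all the others in at most two steps. Mande, Paraashar, Sanyal and Saurabh [RANDOM'24] determined the communication complexity of finding a king when the edges of an $n$-vertex tournament are split between two players. It is $\Theta(n)$ for deterministic and randomized protocols, and $\widetilde{\Theta}(\sqrt n)$ for quantum protocols. We give a short proof of this theorem.
\begin{itemize}
\item The classical upper bound is a single greedy pass over the vertices, in which each player sends one bit per vertex.
\item The quantum upper bound runs the same greedy procedure with Grover search.
\item The lower bounds follow from three set inclusions, which reduce Set-Disjointness directly to finding a king.
\end{itemize}
The only external ingredients are the standard upper and lower bounds for Set-Disjointness. With one more inequality, the argument also shows that the quantum communication complexity is $\Theta(\sqrt n)$, with no logarithmic factors.
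\end{abstract}

\section{Introduction}

The cost of a graph problem can be measured by the number of edges one has to inspect, or by the number of bits that two players have to exchange when each sees only some of the edges. This paper concerns the second measure, for a search problem on tournaments. A \emph{tournament} is an orientation of a complete graph, and a \emph{king} is a vertex with a directed path of length at most two to every other vertex. Kings always exist, since a vertex of maximum out-degree is one~\cite{Lan53}.

Finding a king has mostly been studied in the query model. Its deterministic query complexity lies between $\Omega(n^{4/3})$ and $O(n^{3/2})$~\cite{SSW03}. Its randomized query complexity is $\Theta(n)$~\cite{MPS23,MPSS24,AGNS24}, and its quantum query complexity is $\widetilde\Theta(\sqrt n)$~\cite{MPS23}. More recent work treats cut queries~\cite{ILM26a} and approximate kings~\cite{ILM26b}.

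In the communication problem $\king_n$, the pairs of vertices of $[n]$ are divided into publicly known sets $E_1$ and $E_2$. Alice sees the directions of the edges in $E_1$, Bob sees those in $E_2$, and they must name a king. Mande, Paraashar, Sanyal and Saurabh proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{MPSS24}}]\label{thm:main}
For every partition $E_1,E_2$,
\[
\Dcc(\king_n)=O(n),\qquad \Rcc(\king_n)=O(n),\qquad \Qcc(\king_n)=\widetilde O(\sqrt n).
\]
For some partition $E_1,E_2$,
\[
\Dcc(\king_n)=\Omega(n),\qquad \Rcc(\king_n)=\Omega(n),\qquad \Qcc(\king_n)=\Omega(\sqrt n).
\]
\end{theorem}

Our main contribution is a simpler proof of all six bounds, given in Section~\ref{sec:king}. It uses no result from~\cite{MPS23,MPSS24}, and no prior fact about tournaments.

\subsection{Sketch of proofs}

\subsubsection{Upper bounds}
The deterministic protocol of~\cite{MPSS24} is recursive. It finds a vertex of large out-degree by averaging over the edges of the player who owns more of them. The players then exchange the in-neighbourhood of that vertex and recurse into it. The quantum protocol of~\cite{MPSS24} simulates the query algorithm of~\cite{MPS23}. That algorithm uses approximate counting to sample vertices and estimate their degrees, and ends with a separate phase that lists the surviving vertices.

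We use one procedure for both bounds: keep appending to a list some vertex that beats everything already on the list. When no such vertex remains, the last one is a king. This is the classical greedy way to compute a Banks winner~\cite{Ban85,Hud04}. Our observation is that the test ``$v$ beats everything on the list'' is the AND of one bit known to Alice and one bit known to Bob, however long the list is. So the players can test the vertices one at a time, in any order, with $2n$ bits in total. They never need to find a vertex of large degree or send a neighbourhood.

By the same observation, finding the next vertex amounts to finding a common element of two sets, which is a task for Grover search. A random choice of the next vertex ends the procedure in $O(\log n)$ steps. Random choices made by Grover search already appear in~\cite{MPS23}, and earlier in minimum finding~\cite{DH96}. Here we only track the expected number of remaining vertices. Thus nothing is estimated, and a failed search needs no special treatment.

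\subsubsection{Lower bounds}
The hard tournaments are those of~\cite{MPSS24}, with three copies of a ground set arranged in a cycle. The proof there passes through an intermediate problem, Permutation Maximum Finding, and determines all the kings by a case analysis over four types of edges. We start directly from sets $A$ and $B$ and prove only what the reduction needs: if $A\cap B$ is nonempty, then no vertex with a label outside it is a king.

\subsection{Other results}
The quantum protocol can be made optimal by searching among only a few vertices in the early steps. We have not seen the resulting bound in the literature.

\begin{theorem}\label{thm:tight}
For every partition, $\Qcc(\king_n)=O(\sqrt n)$. Hence $\Qcc(\king_n)=\Theta(\sqrt n)$ for the worst partition.
\end{theorem}

We prove this in Section~\ref{sec:tight}. In Section~\ref{sec:other} we shorten two further arguments of~\cite{MPSS24}, on finding a source and on finding a vertex of maximum out-degree. Neither section is needed for Theorem~\ref{thm:main}.

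\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and say that $u$ \emph{beats} $v$ if $u\to v$. The set $N^+[v]$ consists of $v$ and the vertices it beats. The set $N^-[v]$ consists of $v$ and the vertices that beat it. Thus $u$ reaches $v$ in at most two steps if and only if $N^+[u]\cap N^-[v]\neq\emptyset$.

\subsection{Communication complexity}
We write $\Dcc$, $\Rcc$ and $\Qcc$ for worst-case deterministic, randomized and quantum communication complexity, the last two with error at most $1/3$. Both players learn the output. We allow public coins.\footnote{This is only a convenience. Our quantum protocols for $\king_n$ have error at most $1/4$ and inputs of $O(n^2)$ bits. Newman's sampling argument~\cite{New91} therefore replaces the public coins by $O(\log n)$ communicated bits, with error at most $1/3$.}

In the Set-Disjointness problem $\DISJ_m$, Alice has $A\subseteq[m]$, Bob has $B\subseteq[m]$, and they must decide whether $A\cap B=\emptyset$. The proof of Theorem~\ref{thm:main} cites just the following two results.

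\begin{theorem}[\cite{KS92,Raz92,Raz03}]\label{thm:disj}
$\Dcc(\DISJ_m)\ge\Rcc(\DISJ_m)=\Omega(m)$ and $\Qcc(\DISJ_m)=\Omega(\sqrt m)$.
\end{theorem}

\begin{theorem}[Distributed Grover search \cite{Gro96,BBHT98,BCW98}]\label{thm:find}
There is a quantum protocol $\Find_m$ of cost $O(\sqrt m\log m)$ that, on inputs $X,Y\subseteq[m]$, outputs either an element of $X\cap Y$ or ``fail''. If $X\cap Y\ne\emptyset$, it fails with probability at most $1/3$.
\end{theorem}

\section{Communication complexity of $\king$}\label{sec:king}

\subsection{Upper bounds on communication complexity of $\king_n$}

\begin{defi}
A \emph{chain} is a list $K$ of vertices, possibly empty, each of which beats all the earlier ones. A \emph{candidate} for $K$ is a vertex outside $K$ that beats every vertex of $K$. We write $C(K)$ for the set of candidates.
\end{defi}

Appending a candidate $v$ to $K$ gives a chain whose candidates are the members of $C(K)$ that beat $v$. In particular, the set of candidates only shrinks.

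\begin{lemma}[\cite{Ban85}]\label{lem:chain}
If $C(K)=\emptyset$, then the last vertex of $K$ is a king.
\end{lemma}
\begin{proof}
The empty chain has candidates, so $K$ has a last vertex $v$. It beats the rest of $K$. Every vertex outside $K$, not being a candidate, is beaten by a vertex of $K$.
\end{proof}

For $p\in\{1,2\}$, let $C_p(K)$ be the set of vertices outside $K$ that receive no edge of $E_p$ from $K$. If both players know $K$, then Alice knows $C_1(K)$, Bob knows $C_2(K)$, and
\begin{equation}\label{eq:split}
C(K)=C_1(K)\cap C_2(K).
\end{equation}

\begin{lemma}\label{lem:det}
For every partition, $\Rcc(\king_n)\le\Dcc(\king_n)\le 2n$.
\end{lemma}
\begin{proof}
Start with $K$ empty. For $v=1,\dots,n$, Alice announces whether $v\in C_1(K)$ and Bob announces whether $v\in C_2(K)$. If both say yes, they append $v$ to $K$. This takes $2n$ bits. By~\eqref{eq:split}, $K$ remains a chain, and no vertex is a candidate after its turn. So $C(K)=\emptyset$ at the end, and the last vertex of $K$ is a king.
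\end{proof}

The quantum protocol extends the chain by the step in Algorithm~\ref{alg:step}. In this section we only need $m=n$.

\begin{algorithm}[h]
\caption{$\Step(m)$, applied to a chain $K$ known to both players}\label{alg:step}
\begin{algorithmic}[1]
\State Publicly draw independent uniform vertices $u_1,\dots,u_m\in[n]$.
\State Run $\Find_m$ on $X=\{j:u_j\in C_1(K)\}$ and $Y=\{j:u_j\in C_2(K)\}$.
\State If it outputs an index $j$, append $u_j$ to $K$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:step}
If $K$ has $c\ge n/m$ candidates, then the expected number of candidates after $\Step(m)$ is at most $5c/6$.
\end{lemma}
\begin{proof}
By~\eqref{eq:split}, $X\cap Y$ is empty with probability $(1-c/n)^m\le 1/e<1/2$. So a vertex is appended with probability at least $\frac12\cdot\frac23=\frac13$. The search sees only $X$ and $Y$. Hence, conditioned on $X$, $Y$ and the output $j$, the vertex $u_j$ is uniform in $C(K)$. The number of candidates left is then the in-degree of a uniform vertex in a tournament on $c$ vertices, which has mean $(c-1)/2$. The expectation is therefore at most $\frac13\cdot\frac c2+\frac23\cdot c=\frac{5c}6$.
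\end{proof}

\begin{lemma}\label{lem:quantum}
For every partition, $\Qcc(\king_n)=O(\sqrt n\log^2 n)$.
\end{lemma}
\begin{proof}
Start with $K$ empty, run $\Step(n)$ for $T=\lceil\log_{6/5}(4n)\rceil$ rounds, and output the last vertex of $K$ (any vertex if $K$ is empty). This costs $O(\sqrt n\log^2n)$ qubits. Lemma~\ref{lem:step} applies whenever a candidate remains, so at the end
\[
\Pr[C(K)\ne\emptyset]\le\EE|C(K)|\le n(5/6)^T\le 1/4 .
\]
When $C(K)=\emptyset$, the output is a king by Lemma~\ref{lem:chain}.
\end{proof}

\subsection{A class of tournaments}

Take vertices $i_b$ with \emph{label} $i\in[m]$ and $b\in\mathbb Z_3$, and call $L_b=\{i_b:i\in[m]\}$ a \emph{layer}. For $S\subseteq[m]$, write $S_b=\{i_b:i\in S\}$ and $\overline S_b=L_b\setminus S_b$.

\begin{defi}[after \cite{MPSS24}]\label{def:G}
For $A,B\subseteq[m]$, the tournament $G_{A,B}$ is oriented as follows, for each $b\in\mathbb Z_3$.
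\begin{itemize}
\item Edges between $L_b$ and $L_{b+1}$ point to $L_{b+1}$, except that $A_{b+1}$ beats $\overline A_b$.
\item Inside $L_b$, the set $B_b$ beats $\overline B_b$. The other edges inside $L_b$ point to the larger label.
\end{itemize}
\end{defi}

\begin{lemma}\label{lem:gadget}
If $A\cap B\neq\emptyset$, then every king of $G_{A,B}$ has its label in $A\cap B$.
\end{lemma}
\begin{proof}
Fix $k\in A\cap B$. By Definition~\ref{def:G}, for every $b$,
\begin{align*}
N^-[k_b]&\subseteq A_{b-1}\cup B_b,\\
N^+[i_b]&\subseteq \overline A_{b-1}\cup\overline B_b\cup L_{b+1} &&\text{if } i\notin B,\\
N^+[i_b]&\subseteq L_b\cup\overline A_{b+1} &&\text{if } i\notin A.
\end{align*}
So $N^+[i_b]$ misses $N^-[k_b]$ if $i\notin B$, and it misses $N^-[k_{b+2}]\subseteq A_{b+1}\cup B_{b+2}$ if $i\notin A$. In either case $i_b$ is not a king.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

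\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:det} and~\ref{lem:quantum} give the upper bounds.

For the lower bounds, let $m=\lfloor n/3\rfloor$. Give Bob the edges inside the layers, and give Alice all other edges. On an instance $A,B$ of $\DISJ_m$, the players can then orient their own edges of $G_{A,B}$ without communication. The at most two leftover vertices lose to all the layers, and are oriented between themselves in a fixed way. They have no path into the layers, so they do not change the set of kings.

The players run a protocol for $\king_n$, and then use two bits to test whether its output has a label in $A\cap B$. If $A\cap B=\emptyset$, the test always says no. Otherwise, by Lemma~\ref{lem:gadget}, it says yes whenever the output is a king. So in each of the three models, $\DISJ_m$ costs at most two bits more than $\king_n$. Theorem~\ref{thm:disj} completes the proof.
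\end{proof}

\section{Tight quantum communication complexity of $\king$}\label{sec:tight}

Here we replace Theorem~\ref{thm:find} by the optimal protocol for Set-Disjointness.

\begin{theorem}[{\cite[Section 7]{AA05}}]\label{thm:aa}
$\Qcc(\DISJ_m)=O(\sqrt m)$.
\end{theorem}

A standard binary search turns this into an implementation of $\Find_m$ with cost $O(\sqrt m)$. Pad $m$ to a power of two. At stage $i\ge1$, test whether the left half of the current interval contains a common element. Keep that half if so, and the right half otherwise. A majority vote over $O(i)$ runs makes the test err with probability at most $4^{-i}$. Check the final index with two bits. The total error is at most $\sum_{i\ge1}4^{-i}=1/3$, and the cost is $\sum_{i\ge1}O(i\sqrt{m/2^i})=O(\sqrt m)$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $m_t=\lceil(12/11)^t\rceil$ and $T=\lceil\log_{12/11}(8n)\rceil$. Starting from the empty chain, run $\Step(m_t)$ for $t=0,\dots,T-1$, and output the last vertex as before. Geometrically growing search parameters are used in the same spirit in~\cite{BBHT98}.

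\paragraph*{Correctness.}
Let $c_t$ be the number of candidates after $t$ steps, so $c_0=n$. We have
\[
\EE[c_{t+1}\mid c_t]\le\frac56\,c_t+\frac{n}{6m_t}.
\]
This follows from Lemma~\ref{lem:step} if $c_t\ge n/m_t$, and from $c_{t+1}\le c_t$ otherwise. Since $\frac56\cdot2+\frac16=2\cdot\frac{11}{12}$, induction gives $\EE[c_t]\le 2n(11/12)^t$. Thus $\Pr[c_T>0]\le1/4$, and Lemma~\ref{lem:chain} applies when $c_T=0$.

\paragraph*{Cost.}
The cost is the geometric sum $\sum_{t<T}O(\sqrt{m_t})=O(\sqrt n)$. The matching lower bound is part of Theorem~\ref{thm:main}.
\end{proof}

\section{Communication complexity of finding a source and of $\MOD$}\label{sec:other}

Let $H=([n],E)$ be an undirected graph. In the Clique vs.\ Independent Set problem $\cis_H$, Alice has an independent set $I$ and Bob has a clique $Q$. They must output the common vertex or report that there is none. In $\src_E$, Alice owns the edges of a tournament that lie in $E$, and Bob owns the rest. They must output the source (the vertex of in-degree zero) or report that there is none. The next equivalence is proved in~\cite[Theorem 1.2]{MPSS24} with an additive $O(\log n)$ in place of $2$.

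\begin{proposition}
$\Dcc(\src_E)\le\Dcc(\cis_H)\le\Dcc(\src_E)+2$.
\end{proposition}
\begin{proof}
For the first inequality we follow~\cite{MPSS24}. Let $I$ and $Q$ be the sets of vertices with no incoming edge owned by Alice and by Bob, respectively. Then $I$ is independent in $H$, $Q$ is a clique in $H$, and $I\cap Q$ is the set of sources.

For the second, Alice directs her edges that meet $I$ away from $I$, and Bob directs his edges that meet $Q$ away from $Q$. All other edges are directed arbitrarily. A vertex of $I\cap Q$ is then the unique source. So the players find the source, if there is one, and use two bits to test whether it lies in $I\cap Q$.
\end{proof}

Let $\MOD_n$ be the problem of finding a vertex of maximum out-degree. We reprove the lower bounds of~\cite[Theorem 1.5]{MPSS24}, and have nothing to add to the upper bounds there. The deterministic bound below keeps their edge partition and their use of two opposing rankings. A reduction from Equality replaces their packing of well-separated permutations.

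\begin{proposition}
For suitable partitions, $\Dcc(\MOD_n)=\Omega(n\log n)$, $\Rcc(\MOD_n)=\Omega(n)$ and $\Qcc(\MOD_n)=\Omega(\sqrt n)$.
\end{proposition}
\begin{proof}
A vertex of maximum out-degree is a king~\cite{Lan53}, so Theorem~\ref{thm:main} gives the last two bounds.

For the first, let $m=\lfloor n/2\rfloor$, and let Alice and Bob hold permutations $\sigma$ and $\tau$ of $[m]$. Take vertices $i_b$ with $i\in[m]$ and $b\in\{0,1\}$. Alice sets $i_b\to j_b$ when $\sigma(i)>\sigma(j)$. Bob sets $i_b\to j_{1-b}$ when $\tau(i)<\tau(j)$, and also sets $i_0\to i_1$. Then $i_b$ has out-degree
\[
m-b+\sigma(i)-\tau(i).
\]
If $n$ is odd, add a vertex that loses to all others, which raises each of these degrees by one. In either case, a solution to $\MOD_n$ reveals a label $i$ that maximizes $\sigma(i)-\tau(i)$. These differences sum to zero, so $\sigma=\tau$ if and only if $\sigma(i)=\tau(i)$. The players can check this with $O(\log n)$ bits. Deterministically testing equality on a domain of size $m!$ takes at least $\log_2 m!=\Omega(n\log n)$ bits~\cite{KN97}.
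\end{proof}

\end{document}
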